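\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ZG}{\mathbb ZG}
\newcommand{\OO}{\mathcal O}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\K}{\mathrm K}
\newcommand{\St}{\mathrm{St}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ds}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}

\begin{document}

\title[K-theory, Swan and Parry]{Nil groups of finite groups:
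K-theory, Swan and Parry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmon proved in 1987 that $\NK_0(\ZG)$ and $\NK_1(\ZG)$ vanish when
the finite group $G$ has squarefree order. We prove the converse, for
each of the two Nil groups and every finite $G$. If $G$ has an abelian
subgroup of order $p^k$, then $\NK_1(\ZG)$ contains an infinite direct
sum of cyclic groups of order $p^{k-1}$, and so does the Nil group
twisted by any automorphism of $G$. It follows that the Whitehead group
of a hyperbolic group is finitely generated if and only if every finite
subgroup with infinite normalizer has squarefree order. It also follows
that shift equivalence over $\ZG$ implies strong shift equivalence if
and only if $|G|$ is squarefree. For all other finite groups, every
mixing $G$-extension of a shift of finite type shares its base, its
periodic data and its eventual conjugacy class with infinitely many
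pairwise nonconjugate extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Bass, Heller and Swan \cite[Ch.~XII]{Bass} gives, for
any ring $S$, a decomposition
\[
\K_1(S[t,t^{-1}])\cong \K_1(S)\oplus \K_0(S)\oplus \NK_1(S)\oplus \NK_1(S).
\]
For $S=\ZG$ with $G$ finite, the first two summands are finitely
generated. The Nil group $\NK_1(S)$ is either zero or not finitely
generated \cite{Farrell}. So its vanishing decides whether the
Whitehead group of $G\times\Z$ is finitely generated. Twisted Nil groups
play the same role for the other infinite virtually cyclic groups, and
through them for hyperbolic groups.

The same group appears in a question of Parry. By Liv\v sic's theorem,
an abelian cocycle over a mixing shift of finite type is determined up
to cohomology by its weights on periodic orbits. Parry asked whether,
for finite abelian $G$, only finitely many $G$-extensions of the shift
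can have a given zeta function. (The zeta function counts the orbits of
each length and weight, without saying which orbit is which.) Boyle and
Schmieding \cite{BS1} found counterexamples for every nontrivial $G$.
They also used $\NK_1(\ZG)$ to build an infinite family of
counterexamples from a prescribed mixing extension. That construction
has two hypotheses. The group $\NK_1(\ZG)$ must be nonzero; and,
according to the correction appended to \cite{BS1}, a subgroup called
the elementary stabilizer must be trivial.

For which finite groups is $\NK_1(\ZG)$ zero? Harmon \cite{Harmon}
proved that $\NK_0(\ZG)$ and $\NK_1(\ZG)$ vanish when $|G|$ is
squarefree, and Juan-Pineda and Ramos \cite{JR} extended this to the
twisted groups. For abelian $G$, nonvanishing results go back to Bass and
Murthy \cite{BM}, Martin \cite{Martin} and Weibel \cite{Weibel}; see
\cite[Appendix C]{BS1}. The nonabelian results we know of concern
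particular groups, such as the dihedral and quaternion groups of order
eight \cite{Weibel,GJM}, and groups which retract onto known examples.
The induction theorem of Hambleton and L\"uck \cite{HL} provides
generators coming from subgroups, but does not say that any of them
survives in $G$.

We will show that for every finite group $G$ and every automorphism
$\alpha$ of $G$,
\[
\NK_1(\ZG,\alpha)=0\iff \NK_0(\ZG,\alpha)=0\iff |G|\text{ is squarefree}
\]
(Theorem \ref{main}). In particular, $\NK_1(\ZG)\ne0$ for every
nonsolvable $G$. The source of the nonzero classes is the ring
$\Z/|G|$, which has nilpotent elements exactly when $|G|$ is not
squarefree. For $\NK_1$ there are three steps.
\begin{enumerate}
\item
A matrix $I+|G|X$ in $\GL(\Z[t])$ gives a matrix
$I+(\sum_g g)X$ in $\GL(\ZG[t])$. This defines a map from
$\K_2((\Z/|G|)[t])$ to $\K_1(\ZG[t])$, analogous to Swan's construction
of projective modules \cite{Swan}. As Ullom \cite{Ullom} showed for Swan
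modules, it is compatible with restriction to subgroups. So we may
restrict to an abelian $p$-subgroup, and never need to control
induction.
\item
A logarithm, of the kind used by Maazen and Stienstra \cite{MS}, gives
functionals on $\K_2$ indexed by the powers $t^m$. When $m$ is highly
divisible by $p$, these functionals ignore torsion of bounded order.
Apart from such torsion, the relevant elements of $\K_2$ are symbols
$\{v,t\}$. This turns a question about $\K_2$ into one about units.
\item
The determinants of a unit of a group ring satisfy a congruence, which
comes from the integral logarithm of Taylor and Oliver
\cite{Taylor,Oliver}. It forces our functionals to vanish on the kernel
of the map in (1).
\end{enumerate}

Sections \ref{sec:swan} and \ref{sec:log} set up the first two steps.
In Section \ref{sec:nk0} we treat $\NK_0$, where the congruence is
obtained by counting periodic orbits. In Section \ref{sec:nk1} we treat
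$\NK_1$, and determine which hyperbolic groups have finitely generated
Whitehead group. In Section \ref{sec:parry} we return to Parry's
question. The first hypothesis of Boyle and Schmieding now says that
$|G|$ is not squarefree, and we remove the second with the help of
Appendix \ref{app}. We obtain lower bounds for the Nil groups, but not
their isomorphism types; Section \ref{sec:open} records this and other
questions.

\section{Nil groups via Swan matrices}\label{sec:swan}

{\bf Standing assumption.}
Throughout, $G$ is a finite group of order $n$, $\alpha$ is an
automorphism of $G$ of order $e$, and $p$ is a prime. We write
$C^{(\infty)}$ for the direct sum of countably infinitely many copies of
a group $C$.

{\bf Nil groups.}
Let $R=\ZG_\alpha[t]$ be the twisted polynomial ring, in which
$tg=\alpha(g)t$. The group $\NK_i(\ZG,\alpha)$ is the kernel of the map
$\K_i(R)\to\K_i(\ZG)$ given by $t\mapsto0$. We omit $\alpha$ when it is
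the identity.

\begin{theorem}[\cite{Harmon,JR}]\label{harmon}
If $|G|$ is squarefree, then $\NK_0(\ZG,\alpha)$ and
$\NK_1(\ZG,\alpha)$ are zero.
\end{theorem}

Put $u=u_G=\sum_{g\in G}g$ and $\Lambda_G=\ZG/\Z u$. The element $u$ is
central in $R$, and $u^2=nu$. We write $\varepsilon$ for the augmentation
and for the maps it induces, such as $\Lambda_G\to\Z/n$.

{\bf Swan matrices.}
If $U=I+nX$ is a matrix in $\GL(\Z[t])$ congruent to $I$ modulo $n$, put
\[
U^G=I+uX .
\]
Because $u^2=nu$, the map $U\mapsto U^G$ is a homomorphism into
$\GL(R)$. It commutes with conjugation by $\GL(\Z[t])$.

Given $x\in\K_2((\Z/n)[t])$, lift $x$ to the Steinberg group
$\St(\Z[t])$, let $U$ be the matrix of the lift, and define
\[
\partial_G\,x=[U^G]\in\K_1(R).
\]
Two lifts differ by a product of conjugates of generators $x_{ij}(nf)$,
and such a product contributes an element of $\El(R)$. So $\partial_G$
is a well defined homomorphism. It commutes with setting $t=0$.

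{\bf Transfers.}
Let $S'$ be an algebra over a commutative ring $S$, and let $W$ be an
$S'$-module which is free of finite rank over $S$. The action on $W$
induces transfer maps $W_*:\K_i(S')\to\K_i(S)$, which commute with
change of $S$. If $S'$ is commutative and $\K_1(S)=S^\times$, the
projection formula reads
\begin{equation}\label{projection}
W_*\{v,b\}=\{{\det}_W v,\,b\},\qquad v\in (S')^\times,\ b\in S^\times .
\end{equation}
We use this for $S=(\Z/p^\nu)[t,t^{-1}]$.

\begin{proposition}\label{restrict}
Let $H$ be a subgroup of $G$ of order $q$, and put $s=t^e$. Let
\[
\rho:\K_2((\Z/n)[t])\to\K_2((\Z/q)[s])
\]
be the transfer to $(\Z/n)[s]$ followed by reduction modulo $q$. If
$\partial_Gx=0$, then $\rho x\in\varepsilon_*\K_2(\Lambda_H[s])$.
\end{proposition}

\begin{proof}
Let $w\in\St(\Z[t])$ lift $x$, with matrix $U=I+nX$. The basis
$1,t,\dots,t^{e-1}$ gives a ring homomorphism $\Z[t]\to M_e(\Z[s])$. It
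takes $U$ to a matrix $U'=I+nX'$ over $\Z[s]$, and it takes $w$ to an
element $w'\in\St(\Z[s])$ which has matrix $U'$ and reduces to $\rho x$
modulo $q$.

Let $r=n/q$ and let $g_1,\dots,g_r$ represent the cosets $Hg$. The
element $s$ is central in $R$, and $R$ is a free left $\Z H[s]$-module
on the elements $g_it^j$ with $0\le j<e$. For $f\in\Z[t]$,
\[
g_it^j\cdot u_Gf=\sum_{i'}u_Hg_{i'}\,t^jf .
\]
So the transfer of $[U^G]$ to $\K_1(\Z H[s])$ is represented by
$I+u_H(\mathbf 1\otimes X')$, where $\mathbf 1$ is the $r\times r$
matrix with all entries $1$. Over $\Z$, the matrix $\mathbf 1$ is
conjugate to a triangular matrix with diagonal $(r,0,\dots,0)$. The
transfer is therefore the class of $I+u_H\,rX'=(U')^H$.

If $\partial_Gx=0$, it follows that $(U')^H$ is the matrix of some
$w''\in\St(\Z H[s])$. The image of $w''$ in $\St(\Lambda_H[s])$ has
matrix $I$, so it is an element $y$ of $\K_2(\Lambda_H[s])$. The image of
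$w''$ in $\St(\Z[s])$ has matrix $U'$, so it differs from $w'$ by an
element $z\in\K_2(\Z[s])$. Reducing modulo $q$, we find that $\rho x$ is
the sum of $\varepsilon_*y$ and the reduction of $z$. The latter also
comes from $\K_2(\Lambda_H[s])$, because $\Lambda_H[s]$ is a
$\Z[s]$-algebra.
\end{proof}

{\bf Some technical results.}
Let $\OO$ be the $p$-adic completion of $\Z[t,t^{-1}]$. This is a
domain, whose elements are the series with coefficients in $\Z_p$
tending to zero. Put $\OO_\nu=\OO/p^\nu=(\Z/p^\nu)[t,t^{-1}]$, and write
$[f]_m$ for the coefficient of $t^m$ in $f$. For every $\nu\ge1$, also
when $p=2$, the logarithm is a homomorphism from $1+p^\nu\OO$ to
$p^\nu\OO$. So $\log v\in p\OO_\nu$ is defined for $v\in1+p\OO_\nu$.

In the next two lemmas, $k\geq2$ and $\ell\geq1$ are integers, and the
indices $j,m$ run over the positive multiples of $\ell$.

\begin{lemma}\label{recursion}
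Suppose $c_m\in\Z/p^k$, all but finitely many $c_m$ are zero, and there
is an integer $\gamma$ such that $c_{pm}=\gamma c_m$ for all $m$. Then
$c_m=0$ whenever $p^k\ell$ divides $m$.
\end{lemma}

\begin{proof}
If $p$ divides $\gamma$, then $c_{p^km}=\gamma^kc_m=0$. Otherwise
$\gamma$ is a unit, and $\gamma^ic_m=c_{p^im}=0$ for large $i$.
\end{proof}

\begin{lemma}\label{independent}
Let $Z$ be an abelian group of finite exponent, generated by elements
$z_m$, and let $\partial$ be a homomorphism defined on $Z$. Suppose
there are homomorphisms $\theta_j:Z\to\Z/p^k$ which vanish on
$\ker\partial$ and satisfy $\theta_j(z_m)=[\log(1-pt^m)]_j$. Then
$\partial Z$ contains $(\Z/p^{k-1})^{(\infty)}$.
\end{lemma}

\begin{proof}
Every $\theta_j(z_m)$ is divisible by $p$. Also $\theta_m(z_m)=-p$, and
$\theta_j(z_m)=0$ for $j<m$. Hence the vectors $(\theta_j(z_m))_j$ form
a basis of a free $\Z/p^{k-1}$-module, and $\partial Z$ maps onto this
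module. Since $\partial Z$ has finite exponent, it is a direct sum of
cyclic groups. Infinitely many of these must have order divisible by
$p^{k-1}$.
\end{proof}

\section{$\K_2$ via logarithms}\label{sec:log}

We write $\K_2$ additively.

{\bf Dennis--Stein symbols.}
We use the following presentation; see also
\cite[Theorem III.5.11.1]{Kbook}.

\begin{theorem}[\cite{MS,Keune}]\label{keune}
Let $J$ be a nilpotent ideal of a commutative ring $B$. The relative
group $\K_2(B,J)$ is the abelian group with generators $\ds ab$, where
$a$ or $b$ lies in $J$, and relations
\begin{align}
\ds ab&=-\ds ba,\tag{D1}\\
\ds ab+\ds ac&=\ds a{b+c-abc},\tag{D2}\\
\ds a{bc}&=\ds{ab}c+\ds{ac}b.\tag{D3}
\end{align}
Here \textup{(D2)} is imposed when $a\in J$ or $b,c\in J$, and
\textup{(D3)} when one of $a,b,c$ is in $J$. If $b$ is a unit, the image
of $\ds ab$ in $\K_2(B)$ is $\{1-ab,b\}$.
\end{theorem}

{\bf Coefficient functionals.}

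\begin{proposition}\label{theta}
For every positive multiple $m$ of $p^\nu$ there is a homomorphism
$\theta^\nu_m:\K_2(\OO_\nu)\to\Z/p^\nu$ such that the following hold.
\begin{enumerate}
\item For $v\in1+p\OO_\nu$, we have $\theta^\nu_m\{v,t\}=[\log v]_m$ and
$\theta^\nu_m\{v,-1\}=0$.
\item For each $x$, we have $\theta^\nu_m(x)=0$ for all but finitely
many $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Quillen's computations, $\K_2(\F_p[t,t^{-1}])$ and
$\K_3(\F_p[t,t^{-1}])$ have orders $p-1$ and $p^2-1$. So
$\K_2(\OO_\nu,p\OO_\nu)\to\K_2(\OO_\nu)$ is an isomorphism after
localization at $p$, and it suffices to define $\theta_m^\nu$ on the
relative group.

Write $\dot f=t\,df/dt$. For $a,b\in\OO$ with $a$ or $b$ in $p\OO$, put
\[
L(a,b)=-\sum_{j\ge1}\frac{a^jb^{j-1}\dot b}{j}.
\]
The $j$th term lies in $(p^j/j)\OO$, so $L(a,b)\in\OO$. We have
\begin{equation}\label{Lformula}
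b\,L(a,b)=\dot b\,\log(1-ab).
\end{equation}
We check the relations of Theorem \ref{keune} for $[L(a,b)]_m$ modulo
$p^\nu$.

First, $L(a,b)+L(b,a)=-\dot f$, where $f=\sum_j(ab)^j/j^2$. The numbers
$p^j/j^2$ lie in $\Z_p$ and tend to zero, so $f\in\OO$. Since
$[\dot f]_m=m[f]_m\equiv0$, relation (D1) holds. Next,
\eqref{Lformula} and the fact that $\OO$ is a domain give
\begin{align*}
L(b,a)+L(c,a)&=L(b+c-abc,a),\\
L(a,bc)&=L(ab,c)+L(ac,b).
\end{align*}
Together with (D1), these give (D2) and (D3).

Replacing $a$ by $a+p^\nu f$ changes the $j$th term of the sum by
\[
\sum_{i=1}^j\binom{j-1}{i-1}\frac{p^{\nu i}}{i}\,f^ia^{j-i}b^{j-1}\dot b ,
\]
which lies in $p^\nu\OO$. So $[L(a,b)]_m$ modulo $p^\nu$ depends only on
$a$ modulo $p^\nu$, and by (D1) only on $b$ modulo $p^\nu$. We may
therefore define $\theta^\nu_m\ds ab=[L(a,b)]_m$.

Claim (1) holds because $L(a,t)=\log(1-at)$ and $L(a,-1)=0$. Claim (2)
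holds because $L(a,b)$ is a Laurent polynomial modulo $p^\nu$.
\end{proof}

{\bf Generators.}
The next lemma is modelled on Oliver's generators for $\K_2$ of a
$p$-adic group ring \cite[Ch.~3]{Oliver}.

\begin{lemma}\label{generate}
Let $H$ be a finite abelian $p$-group, let $B_0$ be a quotient ring of
$(\Z/p^\nu)H$, and put $B=B_0[t,t^{-1}]$. Let $J$ be the ideal of $B$
generated by $p$ and the elements $h-1$, $h\in H$. Then every element of
the image of $\K_2(B,J)$ in $\K_2(B)$ has the form
\[
\{v,t\}+w ,
\]
where $v\in1+J$ and $w$ is a sum of symbols $\{v',h\}$ and $\{v',-1\}$
with $v'\in1+J$ and $h\in H$.
\end{lemma}

\begin{proof}
The ideal $J$ is nilpotent. The elements of the stated form make up a
subgroup $\Sigma$ of $\K_2(B)$, and $\Sigma$ contains $\ds a{\pm ht^i}$
for all $a\in J$. Let $F_j$ be the subgroup generated by the $\ds ab$
with $a\in J^j$. It suffices to prove $F_j\subset\Sigma+F_{j+1}$ for
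every $j\ge1$. Below, $a$ is any element of $J^j$, and congruences are
modulo $\Sigma+F_{j+1}$.

(a) \emph{If $b$ or $c$ lies in $J$, then
$\ds a{b+c}\equiv\ds ab+\ds ac$.} Put $b'=b+c-abc$ and
$f=abc/(1-ab')$. By (D2),
\[
\ds a{b+c}=\ds a{b'}+\ds af=\ds ab+\ds ac+\ds af .
\]
Here $f\in J^{j+1}$, so $\ds af=-\ds fa\in F_{j+1}$.

(b) \emph{If $x\in J$, then $\ds a{bx}\equiv\ds{ab}x$.} This is (D3),
since $ax\in J^{j+1}$. With (a), it shows that $\ds ax\equiv0$ for
$x\in J^2$.

(c) \emph{For all $b$ and $c$, we have
$\ds a{b+c}\equiv\ds ab+\ds ac+\ds a{abc}$.} Apply (a) to the sum
$b'+abc$, and use (D2).

Taking $b=1$ and $c=-1$ in (c) gives $\ds a{-a}\equiv0$. Every element of
$B_0$ is congruent to an integer modulo $J$, so (a) and (b) now give
$\ds a{ab}\equiv0$ for all $b\in B_0$. By (c), the map $b\mapsto\ds ab$
is additive on $B_0$. It vanishes on $H$, and hence on $B_0$.

The ideal $J$ is generated by $J\cap B_0$. So (a) and (b) show that
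$\ds ax\equiv0$ for every $x\in J$. By (c) again, $b\mapsto\ds ab$ is
additive on all of $B$. It vanishes on the additive generators $ht^i$, so
it is zero.
\end{proof}

\section{Harmon's theorem and $\NK_0$}\label{sec:nk0}

In this section we prove the following.

\begin{theorem}\label{nk0}
If $p^k$ divides $|G|$ and $k\ge2$, then $\NK_0(\ZG,\alpha)$ contains
$(\Z/p^{k-1})^{(\infty)}$.
\end{theorem}

The proof rests on a congruence for periodic orbit counts. For a matrix
$M$ over $\ZG$, write $\overline M=\varepsilon(M)$. Let $n_p$ be the
number of $g\in G$ with $g^p=1$. If $p$ divides $n$, then $p$ divides
$n_p$, by Frobenius' theorem.

\begin{lemma}\label{necklace}
Let $M$ be a square matrix over $\Z_+G$ such that the image of $tM$ over
$(\Lambda_G)_\alpha[t]$ is nilpotent. Put $\tau_j=\tr(\overline M^j)$.
Then for every positive multiple $j$ of $e$,
\[
\frac{\tau_{pj}}{pj}-\frac{n_p}{p}\cdot\frac{\tau_j}{j}\ \in\ n\Z_p .
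\]
\end{lemma}

\begin{proof}
View $M$ as the adjacency matrix of a graph with edges labeled by $G$.
Give an edge labeled $g$ the weight $tg\in G\rtimes_\alpha\Z$, and give a
path the product of the weights of its edges. By a closed path we mean
one with a chosen starting edge.

Let $j$ be a multiple of $e$. Then $t^j$ is central, and
$(tM)^j=t^jM_j$ for a matrix $M_j$ over $\ZG$ whose image over
$\Lambda_G$ is nilpotent. Every nontrivial irreducible complex
representation of $G$ factors through $\Lambda_G$, so its character
vanishes on $\tr M_j$. The trivial character takes the value $\tau_j$.
Let $S\subset G$ be invariant under conjugation. Expanding the indicator
function of $S$ in characters, we see that exactly $\tau_j|S|/n$ closed
paths of length $j$ have weight in $t^jS$.

In particular, $\tau_{pj}/n$ closed paths of length $pj$ have weight
$t^{pj}$. This weight is central, so $\Z/pj$ acts on these paths by
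rotation. Those which are $p$-fold repetitions correspond to the closed
paths of length $j$ with weight $t^jg$, where $g^p=1$. There are
$\tau_jn_p/n$ of them. Every other path has a stabilizer of order prime
to $p$. Hence $\tau_{pj}/n-\tau_jn_p/n$ lies in $pj\Z_p$. Multiply by
$n/(pj)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nk0}]
We may assume $p^k$ is the largest power of $p$ dividing $n$. The ring
$R$ is the fibre product of $\Z[t]$ and $(\Lambda_G)_\alpha[t]$ over
$(\Z/n)[t]$. So there is an exact sequence \cite[\S3]{Milnor}
\[
\K_1(\Z[t])\oplus\K_1((\Lambda_G)_\alpha[t])\longrightarrow
\K_1((\Z/n)[t])\overset{\partial}{\longrightarrow}\K_0(R).
\]
By the Chinese remainder theorem, we may regard
$Z=1+pt(\Z/p^k)[t]$ as a group of units of $(\Z/n)[t]$. It has finite
exponent, and $\partial Z\subset\NK_0(\ZG,\alpha)$.

Suppose $v\in Z$ and $\partial v=0$. Since $v(0)=1$ and $\NK_1(\Z)=0$,
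the class of $v$ comes from $\NK_1(\Lambda_G,\alpha)$. By Higman's
linearization \cite{FH}, it comes from an invertible matrix $I-tM_0$ with
$M_0$ over $\Lambda_G$. Comparing degrees in the inverse shows that
$tM_0$ is nilpotent. Lift $M_0$ to a matrix $M$ over $\ZG$, and add
multiples of $u$ to its entries so that $M$ is over $\Z_+G$. Then
$v\equiv\det(I-t\overline M)$ modulo $n$, so
\[
[\log v]_j\equiv-\tau_j/j \pmod{p^k}.
\]
By Lemmas \ref{necklace} and \ref{recursion}, $[\log v]_j=0$ in $\Z/p^k$
for every positive multiple $j$ of $ep^k$. Now apply Lemma
\ref{independent} with $\ell=ep^k$, $z_m=1-pt^m$ and
$\theta_j(v)=[\log v]_j$.
\end{proof}

\section{Harmon's theorem and $\NK_1$}\label{sec:nk1}

Here is the main result.

\begin{theorem}\label{main}
For a finite group $G$ and an automorphism $\alpha$ of $G$, the following
are equivalent.
\begin{enumerate}
\item $|G|$ is squarefree.
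\item $\NK_0(\ZG,\alpha)=0$.
\item $\NK_1(\ZG,\alpha)=0$.
\end{enumerate}
\end{theorem}

We will deduce it from a more precise statement, in which the subgroup
need not be normal or invariant under $\alpha$.

\begin{theorem}\label{nk1}
If $G$ has an abelian subgroup of order $p^k$, with $k\ge2$, then
$\NK_1(\ZG,\alpha)$ contains $(\Z/p^{k-1})^{(\infty)}$.
\end{theorem}

In view of Proposition \ref{restrict}, the task is to bound the image of
$\K_2(\Lambda_H[t])$ for an abelian $p$-group $H$. We begin with the
congruence for units, which is the analogue of Lemma \ref{necklace}.

Let $H$ be an abelian group of order $q=p^k$, with $k\ge2$. Let $H[p]$ be
its subgroup of elements of order dividing $p$, and put $d=|H[p]|$ and
$H'=H/H[p]$. Let $\varphi$ be the continuous endomorphism of $\OO$ with
$\varphi(t)=t^p$. Let $\widetilde J$ be the ideal of $\OO H$ generated by
$p$ and the elements $h-1$. This ideal is nilpotent modulo $p$. So an
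element $v$ of $1+\widetilde J$ is a unit, and
$\det_Wv\in1+p\OO$ for every $\Z H$-module $W$ which is free of finite
rank over $\Z$.

\begin{lemma}\label{congruence}
For $v\in1+\widetilde J$,
\[
\log{\det}_{\Z H}\,v-\frac dp\,\varphi\bigl(\log{\det}_{\Z H'}\,v\bigr)
\ \in\ q\OO .
\]
\end{lemma}

\begin{proof}
Extend $\varphi$ to a ring endomorphism $\Phi$ of $\OO H$ by
$\Phi(h)=h^p$. Then $\Phi(v)\equiv v^p$ modulo $p$, so
$\log(v^p/\Phi(v))\in p\,\OO H$. The trace of the regular representation
maps $\OO H$ into $q\OO$. Therefore
\[
\log{\det}_{\Z H}\bigl(v^p/\Phi(v)\bigr)
=\tr\log\bigl(v^p/\Phi(v)\bigr)\in pq\,\OO .
\]
If $h\in H$ acts on $\Z H$ as multiplication by $h^p$, the resulting
module is the sum of $d$ copies of $\Z H'$. Hence
$\det_{\Z H}\Phi(v)=\varphi(\det_{\Z H'}v)^d$. Substitute, and divide by
$p$.
\end{proof}

\begin{proposition}\label{key}
Let $y\in\K_2(\Lambda_H[t])$, and let $x$ be the image of
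$\varepsilon_*y$ in $\K_2(\OO_k)$. Then $\theta^k_m(x)=0$ for every
positive multiple $m$ of $p^{3k+1}$.
\end{proposition}

\begin{proof}
Put $\nu=2k+1$. In the three steps below, $m$ is any positive multiple of
$p^\nu$.

\emph{Step 1: reduction to a unit.}
Let $B=(\Lambda_H/p^\nu)[t,t^{-1}]$, with $J$ as in Lemma
\ref{generate}, so that $B/J=\F_p[t,t^{-1}]$. Let $y_B$ be the image of
$y$ in $\K_2(B)$. Its image in $\K_2(B/J)$ comes from
$\K_2(\F_p[t])=0$. So Lemma \ref{generate} applies, and
\[
y_B=\{v,t\}+w,\qquad 2q\,w=0 .
\]
Choose a lift of $v$ to $1+\widetilde J$, and call it $v$ as well. The
augmentation kills each symbol $\{v',h\}$, and $\theta^k_m$ kills each
symbol $\{\varepsilon v',-1\}$. Therefore
\begin{equation}\label{step1}
\theta^k_m(x)\equiv[\log\varepsilon v]_m\pmod q .
\end{equation}

\emph{Step 2: the nontrivial representations.}
Let $W$ be $\Lambda_H$ or $\Lambda_{H'}$. Each is a $\Lambda_H$-module
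which is free over $\Z$. The transfer $W_*y$ lies in
$\K_2(\Z[t])=\K_2(\Z)=\Z/2$. Hence $2W_*y_B=0$ in $\K_2(\OO_\nu)$. By
\eqref{projection}, it follows that $2q\{\det_Wv,t\}=0$. Applying
$\theta^\nu_m$ gives
\[
2q\,[\log{\det}_Wv]_m\equiv0\pmod{p^{2k+1}} ,
\]
and therefore
\begin{equation}\label{step2}
[\log{\det}_Wv]_m\equiv0\pmod q .
\end{equation}

\emph{Step 3: the congruence.}
The group $H$ acts trivially on the kernels of $\Z H\to\Lambda_H$ and
$\Z H'\to\Lambda_{H'}$, which have rank one. So
\[
{\det}_{\Z H}\,v=\varepsilon v\cdot{\det}_{\Lambda_H}v,\qquad
{\det}_{\Z H'}\,v=\varepsilon v\cdot{\det}_{\Lambda_{H'}}v .
\]
Take the coefficient of $t^{pm}$ in Lemma \ref{congruence}, and use
\eqref{step1} and \eqref{step2} for both $m$ and $pm$. The result is
\[
\theta^k_{pm}(x)=\frac dp\,\theta^k_m(x).
\]
Here $d/p$ is an integer. By Proposition \ref{theta}(2) and Lemma
\ref{recursion}, $\theta^k_m(x)=0$ whenever $p^{k+\nu}$ divides $m$.
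\end{proof}

\begin{proof}[Proof of Theorem \ref{nk1}]
Let $H$ be the given subgroup, and put $q=p^k$, $s=t^e$ and
$\ell=p^{3k+1}$. Let $p^{k'}$ be the largest power of $p$ dividing $n$,
so that $\K_2((\Z/p^{k'})[t])$ is a direct summand of
$\K_2((\Z/n)[t])$. For positive multiples $m$ of $\ell$, define
\[
z_m=\ds{pt^{em-1}}{t}\in\K_2((\Z/p^{k'})[t]).
\]
By (D1) and (D2), adding symbols $\ds at$ corresponds to multiplying the
units $1-at$. Since $(1-pt^{em})^{p^{k'-1}}=1$ in $(\Z/p^{k'})[t]$, the
group $Z$ generated by the $z_m$ has finite exponent. Each $z_m$ vanishes
at $t=0$, so $\partial_GZ\subset\NK_1(\ZG,\alpha)$.

For $x\in Z$ and a positive multiple $j$ of $\ell$, define $\theta_j(x)$
by mapping $\rho x$ to $\K_2((\Z/q)[s,s^{-1}])$ and applying
$\theta^k_j$ in the variable $s$. By Propositions \ref{restrict} and
\ref{key}, $\theta_j$ vanishes on the kernel of $\partial_G$.

After inverting $t$, we have $z_m=\{1-ps^m,t\}$. The norm of $t$ is
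$\pm s$. So by the projection formula, $\rho z_m$ maps to
$\{1-ps^m,\pm s\}$. By Proposition \ref{theta}(1),
$\theta_j(z_m)=[\log(1-ps^m)]_j$. Lemma \ref{independent} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) implies (2) and (3) by Theorem \ref{harmon}. If $p^2$
divides $|G|$, then $G$ has a subgroup of order $p^2$, and every such
group is abelian. So (2) and (3) fail, by Theorems \ref{nk0} and
\ref{nk1}.
\end{proof}

\begin{remark}
A Dennis--Stein symbol is a word in the Steinberg generators $x_{12}$ and
$x_{21}$. So each nonzero class $\partial_Gz_m$ is represented by a
$2\times2$ matrix $I+uX$, with $X$ over $\Z[t]$. For $\alpha$ the
identity, $X$ can be chosen to depend only on $|G|$, $p$ and $m$.
\end{remark}

{\bf Whitehead groups.}
Hyperbolic groups are understood in the sense of Gromov. They include all
virtually cyclic groups.

\begin{corollary}\label{whitehead}
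For a hyperbolic group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Wh(\Gamma)$ is finitely generated.
\item $\K_0(\Z\Gamma)$ is finitely generated.
\item Every finite subgroup of $\Gamma$ with infinite normalizer has
squarefree order.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $i$ be $0$ or $1$. The Farrell--Jones conjecture holds for $\Gamma$
\cite{BLR}, and gives a decomposition \cite{LR}
\[
\K_i(\Z\Gamma)\cong H_i^\Gamma(\underline E\Gamma;\mathbf K_\Z)\oplus
\bigoplus_V H_i^V(\underline EV\to\mathrm{pt};\mathbf K_\Z).
\]
Here $V$ runs over the conjugacy classes of maximal infinite virtually
cyclic subgroups. The first summand is finitely generated. Indeed,
$\underline E\Gamma$ has a cocompact model, and for finite $F$ the groups
$\K_j(\Z F)$ with $j\le1$ are finitely generated.

Let $F_V$ be the maximal finite normal subgroup of $V$. If
$V=F_V\rtimes_\alpha\Z$, the summand for $V$ is
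$\NK_i(\Z F_V,\alpha)\oplus\NK_i(\Z F_V,\alpha^{-1})$ \cite{FH}.
Otherwise $V$ has a subgroup $F_V\rtimes_\alpha\Z$ of index two, and the
summand is $\NK_i(\Z F_V,\alpha)$ \cite{DKR}. By Theorems \ref{harmon},
\ref{nk0} and \ref{nk1}, the summand is zero if $|F_V|$ is squarefree,
and is not finitely generated otherwise. Also, $\Wh(\Gamma)$ is the
quotient of $\K_1(\Z\Gamma)$ by a finitely generated subgroup. So each of
(1) and (2) says that every $|F_V|$ is squarefree.

Each $F_V$ has infinite normalizer. Conversely, let $F$ be finite with
infinite normalizer. An infinite subgroup of a hyperbolic group contains
an element of infinite order, so $F$ is centralized by such an element
$\gamma$. The group $F\times\langle\gamma\rangle$ lies in some maximal
$V$. The quotient $V/F_V$ is infinite cyclic or infinite dihedral, and in
these groups no nontrivial torsion element commutes with an element of
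infinite order. Hence $F\subset F_V$.
\end{proof}

\section{Parry's question and SSE-$\ZG$}\label{sec:parry}

We follow the terminology of \cite{BS1}. Square matrices $A,B$ over a
semiring are \emph{strong shift equivalent} (SSE) if they are joined by a
chain of moves $XY\mapsto YX$. They are \emph{shift equivalent} (SE) if
there are $X,Y$ and $l\geq1$ with
\[
A^l=XY,\qquad B^l=YX,\qquad AX=XB,\qquad YA=BY .
\]
A matrix $A$ over $\Z_+G$ is \emph{$G$-primitive} if some power of $A$
has every element of $G$ occurring in every entry.

Every mixing $G$-extension of a shift of finite type is presented by a
$G$-primitive matrix $A$, and its base is then presented by
$\overline A$. Conjugacy of extensions corresponds to SSE over $\Z_+G$,
and eventual conjugacy to SE over $\Z_+G$. The \emph{periodic data} of
$A$ are the images of the traces $\tr A^j$ in the free abelian group on
the conjugacy classes of $G$. For abelian $G$ they are equivalent to the
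zeta function.

\begin{theorem}\label{parry}
Let $G$ be a finite group.
\begin{enumerate}
\item If $|G|$ is squarefree, then SE over $\ZG$ implies SSE over $\ZG$.
\item If $|G|$ is not squarefree, then every SE class over $\ZG$ contains
infinitely many SSE classes. Moreover, for every $G$-primitive $A$ there
are infinitely many $G$-primitive matrices $A_i$, pairwise not SSE over
$\ZG$, such that
\begin{enumerate}
\item $A_i$ is SE over $\Z_+G$ to $A$;
\item $\overline{A_i}$ is SSE over $\Z_+$ to $\overline A$;
\item $A_i$ and $A$ have the same periodic data.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus when $|G|$ is not squarefree, Parry's question has a negative answer
for every mixing $G$-extension, even within its eventual conjugacy class.
In particular, \cite[Theorem 5.1]{BS1} holds with no hypothesis on the
elementary stabilizer.

We use the following results of Boyle and Schmieding. Equivalence of
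polynomial matrices will mean equivalence under left and right
multiplication by $\El(\ZG[t])$, after stabilization.
\begin{itemize}
\item[(F1)] Matrices $A,B$ are SSE over $\ZG$ if and only if $I-tA$ and
$I-tB$ are equivalent. They are SE over $\ZG$ if and only if the
$\ZG[t]$-modules $\cok(I-tA)$ and $\cok(I-tB)$ are isomorphic. If
$\NK_1(\ZG)=0$, the two relations coincide \cite{BS2}.
\item[(F2)] Let $G$ be nontrivial, $A$ be $G$-primitive and $N$ be
nilpotent over $\ZG$. For all large $r$ there is a $G$-primitive $B$ such
that $I-tB$ is equivalent to $(I-tA)\oplus(I-t^rN)$, and $\overline B$ is
SSE over $\Z_+$ to $\overline A$ \cite[Lemma 5.9]{BS1}.
\item[(F3)] For $r$ prime to $|G|$, the substitution $t\mapsto t^r$ is
injective on $\NK_1(\ZG)$ \cite[Lemma 5.10]{BS1}.
\item[(F4)] For $G$-primitive matrices, SE over $\ZG$ implies SE over
$\Z_+G$ \cite[Proposition B.12]{BS1}.
\end{itemize}

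The next lemma replaces the hypothesis on the stabilizer.

\begin{lemma}\label{stabilizer}
For every square matrix $A$ over $\ZG$ and every prime $p$, there is a
finite subgroup $T$ of $\K_1(\ZG[t])$ with the following property. If
$U_1,U_2\in\GL(\ZG[t])$ have classes killed by $p$, and
$(I-tA)\oplus U_1$ is equivalent to $(I-tA)\oplus U_2$, then
$[U_1]-[U_2]\in T$.
\end{lemma}

\begin{proof}
Let $\mathcal M=\cok(I-tA)$. For an identity matrix of any size,
$D=(I-tA)\oplus I$ is injective, and so gives a free resolution of
$\mathcal M$. By the resolution theorem for $\K_1$ \cite[Ch.~VIII]{Bass},
there is a homomorphism
\[
\chi:\Aut_{\ZG[t]}(\mathcal M)\to\K_1(\ZG[t])
\]
which takes the value $[P]-[Q]$ on the automorphism induced by invertible
matrices $P,Q$ with $PD=DQ$. Let $T$ consist of the elements of the image
of $\chi$ which are killed by $p$. By Proposition \ref{finiterank}, $T$
is finite.

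After stabilization, the assumed equivalence reads
\[
E_1(I\oplus U_1)DE_2=(I\oplus U_2)D,
\]
with $E_1,E_2$ in $\El(\ZG[t])$. Take
$P=(I\oplus U_2)^{-1}E_1(I\oplus U_1)$ and $Q=E_2^{-1}$. Then $PD=DQ$ and
$[P]-[Q]=[U_1]-[U_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parry}]
Part (1) follows from Theorem \ref{harmon} and (F1).

Suppose $p^2$ divides $|G|$. By Theorem \ref{nk1}, $\NK_1(\ZG)$ contains
$(\Z/p)^{(\infty)}$. Represent its elements by matrices $I-tN$ with $N$
nilpotent. For any $A$, the matrices $A\oplus N$ are SE to $A$. By (F1)
and Lemma \ref{stabilizer}, they lie in infinitely many SSE classes.

Now let $A$ be $G$-primitive, and let $T$ be given by Lemma
\ref{stabilizer}. Given $j$, choose $j|T|$ distinct classes $[I-tN_i]$
killed by $p$. Choose $r$ prime to $|G|$, and so large that (F2) applies
to every $N_i$. Let $A_i$ be the resulting matrices. By (F3), the classes
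$[I-t^rN_i]$ are distinct, so they meet at least $j$ cosets of $T$. By
(F1) and Lemma \ref{stabilizer}, the $A_i$ lie in at least $j$ SSE
classes over $\ZG$.

Each $A_i$ satisfies (b) by (F2). It satisfies (a) by (F1) and (F4),
because $I-t^rN_i$ is invertible. For (c), apply any complex
representation of $G$ to the shift equivalence. The resulting complex
matrices have the same nonzero eigenvalues, with multiplicity. So every
character agrees on $\tr A^l$ and $\tr A_i^l$ for all $l\geq1$, and the
periodic data are equal. Since $j$ was arbitrary, the matrices satisfying
(a)--(c) lie in infinitely many SSE classes over $\ZG$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{problem}
Can the abelian subgroup in Theorem \ref{nk1} be replaced by a Sylow
subgroup, as in Theorem \ref{nk0}? More generally, determine the
exponents and the isomorphism types of $\NK_0(\ZG)$ and $\NK_1(\ZG)$.
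\end{problem}

\begin{problem}
Is $\NK_i(\ZG)$ nonzero for every $i\ge2$ and every nontrivial finite
group $G$?
\end{problem}

\begin{problem}
Does Corollary \ref{whitehead} extend to CAT(0) groups or to arithmetic
groups, if (3) is imposed on the finite subgroups which are centralized
by an element of infinite order?
\end{problem}

\appendix
\section{Automorphisms of $\cok(I-tA)$}\label{app}

\begin{proposition}\label{finiterank}
Let $A$ be a square matrix over $\ZG$, and let $\mathcal M=\cok(I-tA)$.
Every abelian quotient of $\Aut_{\ZG[t]}(\mathcal M)$ has only finitely
many elements of order $p$.
\end{proposition}

\begin{proof}
As an abelian group, $\mathcal M$ is the direct limit of copies of a
finitely generated free $\ZG$-module under the map $A$. So it is torsion
free of finite rank. It is finitely generated over $\Z[t]$, and is killed
by some $f\in\Z[t]$ with $f(0)=1$, namely the determinant of $I-tA$ in
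the regular representation. Hence
$E=\operatorname{End}_{\ZG[t]}(\mathcal M)$ is a finitely generated
$\Z[t]/(f)$-module, and embeds in the finite dimensional algebra
$E\otimes\Q$.

Let $\mathfrak r$ be the radical of $E\otimes\Q$, and let $E_0$ be the
image of $E$ in $(E\otimes\Q)/\mathfrak r$. The map
$E^\times\to E_0^\times$ is onto. Its kernel is filtered by the groups
$1+(E\cap\mathfrak r^i)$, whose successive quotients embed in finite
dimensional $\Q$-vector spaces.

We claim that $E_0^\times$ is finitely generated. The center of
$E_0\otimes\Q$ is a product of number fields. Let $C$ be the integral
closure in this center of the image of $\Z[t]$. Then $C$ is a product of
rings of $S$-integers, for suitable finite sets $S$ of primes, and it is
finitely generated as a $\Z[t]$-module. Put $E_1=CE_0$. The module
$E_1/E_0$ is finitely generated and $\Z$-torsion, so it is killed by an
integer $c\geq1$. The ring $E_1/cE_1$ is finite, because $\Z[t]/(c,f)$ is
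finite. So $E_0^\times$ contains the kernel of
$E_1^\times\to(E_1/cE_1)^\times$, and has finite index in $E_1^\times$.
The latter is a product of $S$-arithmetic subgroups of reductive groups,
and these are finitely generated \cite[Theorem 5.11]{PR}. This proves the
claim.

An abelian quotient of $E^\times$ therefore has a finite filtration whose
factors are either finitely generated or subquotients of finite
dimensional $\Q$-vector spaces. Each factor has only finitely many
elements of order $p$, and so does the whole group.
\end{proof}

\end{document}
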